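\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mub}{\mu_{\operatorname{B}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
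\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Block-Sparsity: Explicit Dictionaries and\\ Efficient Recovery at Almost Linear Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many nonzero blocks of length $d$ can be recovered from $Rd$ deterministic measurements. The block-coherence theorem of Eldar and B\"olcskei reaches $k$ of order $\sqrt R$, and the best explicit restricted isometries reach $k=R^{2/3-o(1)}$. For every $\eps>0$ and every block length $d\ge R^{C(\eps)}$, we construct explicit dictionaries with up to $2^R$ blocks for which block orthogonal matching pursuit and mixed $\ell_2/\ell_1$ optimization both recover all block $k$-sparse signals with $k\le R^{1-\eps}$. The exponent $1$ cannot be exceeded. The greedy algorithm takes at most $k+k^2/R^{1-\eps}$ steps, as a consequence of a bound on its number of wrong selections that holds for general dictionaries. Some additional steps are necessary: under mild assumptions, recovery in $k$ steps forces $k=O(\sqrt R)$.
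\end{abstract}

\section{Introduction}

A block-sparse signal consists of $M$ blocks of length $d$, at most $k$ of which are nonzero. We wish to recover every such signal from $L=Rd$ linear measurements, taken with a dictionary that is known with certainty to work. Eldar and B\"olcskei \cite{EB} proved that block orthogonal matching pursuit (BOMP) and mixed $\ell_2/\ell_1$ optimization both succeed when the block-coherence $\mub$ of the dictionary satisfies
\begin{equation}\label{eq:eb}
kd<\tfrac12(\mub^{-1}+d).
\end{equation}
This was extended to non-orthonormal blocks in \cite{EKB}. As a condition on $\mub$ alone, (\ref{eq:eb}) is sharp, as one sees by taking the Kronecker product of the example in \cite{CWX} with $\bI_d$. For $M\ge 2R$, however, the lower bound on $\mub$ in \cite{LS,CTX} confines it to $k=O(\sqrt R)$, whereas dimension counting allows $k$ up to $R/2$.

The gap can be closed, up to logarithmic factors, by drawing the dictionary at random \cite{EM} or by drawing the signal at random \cite{BDC}. Much less is known without randomness. Bourgain et al.\ \cite{BDFKK} constructed restricted isometries slightly beyond the exponent $1/2$, and K\"ummerle and Mixon \cite{KM} recently reached $2/3$. Taking Kronecker products with $\bI_d$ gives $k=R^{2/3-o(1)}$ with $M=R^{1+o(1)}$. To our knowledge, this is the best explicit result for block restricted isometry with $M/R\to\infty$, and for BOMP, when $d$ is polynomial in $R$. For convex optimization alone, expander graphs give almost linear sparsity when $\log M$ is small \cite{BGIKS,GUV}, but that argument provides neither Euclidean restricted isometry nor a guarantee for BOMP.

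As for the number of greedy steps, $k$ steps suffice if the block restricted isometry constant of order $k+1$ is below $1/\sqrt{k+1}$, and this is sharp \cite{Wen}. For $d=1$ and a small fixed isometry constant, Zhang \cite{Zhang} showed that $30k$ steps suffice, and Wang and Shim \cite{WS} lowered this to $\lceil 2.8k\rceil$. A count close to $k$ was obtained in \cite{LT} for random signals.

In this paper we raise the deterministic recovery threshold for both algorithms to $k=R^{1-\eps}$. We first show that the order $\sqrt R$ cannot be passed if BOMP is stopped after $k$ steps. We then construct dictionaries, with as many as $2^R$ blocks, whose block restricted isometry constants are at most $\sqrt{k/R^{1-\eps}}$. Finally, we bound the number of wrong blocks selected by BOMP in a general dictionary, and deduce that $k+k^2/R^{1-\eps}$ steps suffice for ours. The construction needs $d\ge R^{C}$, where $C$ depends only on $\eps$ but is very large. It is therefore an asymptotic result about long blocks, and it does not improve on \cite{KM} for $d=1$. The two results on the number of steps hold for all $d$.

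The construction combines mutually unbiased bases with randomness extractors. This combination goes back to Indyk's embedding of $\ell_2$ into $\ell_1$ \cite{Indyk} and was used for uncertainty relations in \cite{FHS}. What we add is a layered arrangement whose analysis gives almost square-root cancellation in spectral norm, on all supports at once.

{\bf Notation.} Bold letters denote vectors and matrices. We write $\bA^H$, $\bA^\dagger$, $\rho(\bA)$, $\|\bA\|_F$ and $\tr\bA$ for the conjugate transpose, pseudo-inverse, spectral norm, Frobenius norm and trace of $\bA$, and $\otimes$ for the Kronecker product. The field with $q$ elements is $\FF_q$. Logarithms are to base $2$. Random elements of finite sets are uniform and independent.

\section{Block-Sparsity and the Square-Root Limit}

{\bf Block-sparsity.} A dictionary is a complex $Rd\times Md$ matrix $\bD$ divided into blocks $\bD[1],\dots,\bD[M]$ of $d$ columns each. As in \cite{EB}, we always assume $\bD^H[\ell]\bD[\ell]=\bI_d$. A vector $\bx\in\CC^{Md}$ is divided in the same way into blocks $\bx[\ell]$. Its support is the set of $\ell$ with $\bx[\ell]\neq\mathbf 0$, and it is block $k$-sparse if the support has at most $k$ elements. We put $\|\bx\|_{2,1}=\sum_\ell\|\bx[\ell]\|_2$, and write $\bD_S$ for the matrix formed by the blocks indexed by $S$. The block-coherence \cite{EB} and the block restricted isometry constants \cite{EM} are
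\[
\mub=\frac1d\max_{\ell\ne\ell'}\rho(\bD^H[\ell]\bD[\ell']),\qquad
\delta_k=\max_{|S|\le k}\rho(\bD_S^H\bD_S-\bI).
\]

{\bf Problem statement.} Given $\by=\bD\bx_0$ with $\bx_0$ block $k$-sparse, we seek $\bx_0$ by the two methods of \cite{EB}. The first is the program
\begin{equation}\label{eq:l1}
\min_{\bx}\|\bx\|_{2,1}\quad\text{subject to}\quad \bD\bx=\by .
\end{equation}
The second is BOMP. It starts from $\br_0=\by$. In step $i$ it selects an index $\ell$ maximizing $\|\bD^H[\ell]\br_{i-1}\|_2$, with ties broken by any fixed rule, and lets $\br_i$ be the residual of the least-squares fit of $\by$ by all blocks selected so far. When the residual vanishes, it returns the coefficients of the fit.

We want explicit dictionaries for which both methods succeed with $k$ as large as possible. Here \emph{explicit} means that a deterministic algorithm computes any requested block in time polynomial in $Rd$ and in the number of digits of precision.

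{\bf Recovery in $k$ steps.} Under (\ref{eq:eb}), BOMP needs only $k$ steps. The next proposition shows that this form of the conclusion must be relaxed if $k$ is to be much larger than $\sqrt R$, unless two blocks nearly intersect. For random matrices and $d=1$, an obstruction of this kind was found by Rauhut \cite{Rauhut}.

\begin{proposition}\label{prop:limit}
Let $M\ge2R$. If BOMP recovers every block $k$-sparse vector in at most $k$ steps, then $(1-d\mub)\,k\le2\sqrt R$.
\end{proposition}

\begin{proof}
Put $\nu=d\mub$; we may assume $\nu<1$. Recovery implies that $\bD_S$ has independent columns whenever $|S|\le k$, so $k\le R<M$. Let $\bP_S$ be the orthogonal projection onto the range of $\bD_S$.

We begin with a block form of the necessity argument in \cite{Tropp}. Let $|S|=k$, $j\notin S$ and $\bC=\bD_S^\dagger\bD[j]$, with $d\times d$ blocks $\bC[\ell]$, $\ell\in S$. For a signal with support $S$, the first selection must lie in $S$. By continuity, $\|\bD^H[j]\by\|_2\le\max_{\ell\in S}\|\bD^H[\ell]\by\|_2$ for all $\by$ in the range of $\bD_S$. Taking $\by=(\bD_S^\dagger)^H\bv$ gives $\|\bC^H\bv\|_2\le\max_\ell\|\bv[\ell]\|_2$, and by duality
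\begin{equation}\label{eq:erc}
\sum_{\ell\in S}\|\bC[\ell]\bu\|_2\le\|\bu\|_2\qquad(\bu\in\CC^d).
\end{equation}
Since $\bP_S\bD[j]=\sum_\ell\bD[\ell]\bC[\ell]$, it follows that
\begin{equation}\label{eq:proj}
\rho(\bD^H[j]\bP_S\bD[j])\le\nu .
\end{equation}
This also holds for $|S|<k$, because $S$ can be enlarged without including $j$.

Next, let $\bu$ be a standard complex Gaussian vector. If $\bC[\ell]\neq\mathbf 0$ has singular values $\xi_i$, then $\|\bC[\ell]\bu\|_2$ is distributed as $(\sum_i\xi_i^2|u_i|^2)^{1/2}$, which is at least $\sum_i\xi_i^2|u_i|/\|\bC[\ell]\|_F$. As $\EE|u_i|=\sqrt\pi/2$, averaging (\ref{eq:erc}) gives $\sum_\ell\|\bC[\ell]\|_F\le2\sqrt{d/\pi}$. Hence some $\ell\in S$ has $\|\bC[\ell]\|_F^2<\alpha$, where $\alpha=2d/k^2$.

For each $j$, choose $S_j$ to minimize $\|(\bI-\bP_S)\bD[j]\|_F^2+\alpha|S|$ over all $S$ with $j\notin S$ and $|S|\le k$, and put $\bE_j=(\bI-\bP_{S_j})\bD[j]$. If $|S_j|=k$, deleting the index $\ell$ just found would increase the first term by at most $\|\bC[\ell]\|_F^2<\alpha$, contrary to minimality. So $|S_j|<k$. Adding an index $\ell\notin S_j\cup\{j\}$ decreases the first term by at least $\|\bD^H[\ell]\bE_j\|_F^2$, and this quantity is zero for $\ell\in S_j$. Thus $\|\bD^H[\ell]\bE_j\|_F^2\le\alpha$ for all $\ell\ne j$. By (\ref{eq:proj}), the Hermitian matrix $\bD^H[j]\bE_j$ has all eigenvalues at least $1-\nu$.

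The matrix $\bA$ with blocks $\bA[\ell,j]=\bD^H[\ell]\bE_j(\bD^H[j]\bE_j)^{-1}$ has rank at most $Rd$ and identity diagonal blocks. From $|\tr\bA|^2\le\rank(\bA)\|\bA\|_F^2$ we obtain
\[
(Md)^2\le Rd\Big(Md+\frac{M^2\alpha}{(1-\nu)^2}\Big),
\qquad\text{that is,}\qquad
1\le\frac RM+\frac{2R}{(1-\nu)^2k^2}.
\]
Since $R/M\le1/2$, the proposition follows.
\end{proof}

\section{Explicit Dictionaries for Block-Sparsity}\label{sec:dict}

Block-coherence gives $\delta_k\le(k-1)d\mub$, a bound that is at best of order $k/\sqrt R$ when $M\ge 2R$. The following theorem replaces $k$ by $\sqrt k$, at the cost of an arbitrarily small power of $R$.

\begin{theorem}\label{thm:rip}
For every $\eps\in(0,1)$ there is a constant $C$ with the following property. For all integers $R\ge C$, $d\ge R^C$ and $1\le M\le2^R$, there is an explicit $Rd\times Md$ dictionary such that
\[
\delta_k\le\sqrt{k/R^{1-\eps}}\qquad\text{for all }k\le R^{1-\eps}.
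\]
\end{theorem}

We describe the dictionary here and prove the bound in Section~\ref{sec:proofrip}.

\subsection{Condensers and extractors}

We use two published results, stated for uniform distributions on sets. The first is the condenser with constant seed length of Raz and Zuckerman, which raises the min-entropy rate from $\eta$ to $1-\eta$ with error $\eta$.

\begin{lemma}[\cite{Raz,Zuc07}]\label{lem:cond}
For every $\eta\in(0,1/2)$ there are an integer $n_0$ and a constant $c>0$ such that, for all sufficiently large $a$, there are an integer $z\ge ca$ and maps $s_1,\dots,s_{n_0}:\{0,1\}^a\to\{0,1\}^z$, computable in time polynomial in $a$, for which
\[
\Pr_{j\le n_0,\ r\in X}[s_j(r)\in T]\le\eta+|T|\,2^{-(1-\eta)z}
\]
whenever $X\subseteq\{0,1\}^a$, $|X|\ge2^{\eta a}$ and $T\subseteq\{0,1\}^z$.
\end{lemma}

The second is the extractor of Guruswami, Umans and Vadhan, with any surplus seed bits ignored.

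\begin{lemma}[{\cite[Theorem 1.5]{GUV}}]\label{lem:ext}
There is an absolute constant $c_0\ge1$ such that, for all $\gamma\in(0,1/2)$ and all positive integers $a,m,z$ with $2m\le a$ and $z\ge c_0\log(a/\gamma)$, there is a map $\Ext:\{0,1\}^a\times\{0,1\}^z\to\{0,1\}^m$, computable in time polynomial in $a$ and $z$, for which
\[
\Pr_{v\in V,\ s\in\{0,1\}^z}[\Ext(v,s)\in E]\le\gamma+|E|\,2^{-m}
\]
whenever $V\subseteq\{0,1\}^a$, $|V|\ge2^{2m}$ and $E\subseteq\{0,1\}^m$.
\end{lemma}

\subsection{The construction}\label{sec:constr}

The dictionary will be an $R\times M$ array of unitary matrices, scaled by $R^{-1/2}$. Each unitary is a Kronecker product of $n$ factors, which we call layers. Each factor is diagonal, with pseudorandom signs, in a basis determined by one digit of the row index. For a given support, only a few basis vectors carry poor signs. Since the bases are mutually unbiased, no signal can concentrate on these vectors in many bases at once.

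{\bf Parameters.} Fix a rational $\eta$ with $0<\eta\le\min\{\eps/18,\,1/(4c_0)\}$. Take $n_0$ from Lemma~\ref{lem:cond}, and fix a multiple $n$ of $n_0$ with $n\ge1/\eta$. Constants may depend on these choices, and $R$ is assumed sufficiently large in terms of them. We first treat the case in which $R$ is a power of $2^n$, $M=2^{R^2}$, and the block length is the number $d_n$ defined below. The general case is deduced in Section~\ref{sec:all}.

Index the rows of the array by $\Omega=\{0,1\}^{\log R}$. Put $B=R^{1/n}\le R^\eta$, and let $b_1(r),\dots,b_n(r)\in\{0,\dots,B-1\}$ be the digits of $r\in\Omega$ in base $B$. Apply Lemma~\ref{lem:cond} with $a=\log R$ and list each of its maps $n/n_0$ times, obtaining $s_1,\dots,s_n:\Omega\to\{0,1\}^z$. Put
\[
Z=2^z\ge R^c,\qquad\gamma=Z^{-2\eta}.
\]
Starting from $d_0=1$, define for $j=1,\dots,n$
\begin{equation}\label{eq:param}
\begin{aligned}
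t_j&=\text{the least even integer with }R^{\eta t_j}\ge R^4d_{j-1},&\qquad q_j&=R^{t_j+3},\\
p_j&=\text{the least prime exceeding }q_j^{10},& d_j&=d_{j-1}p_j .
\end{aligned}
\end{equation}
Since $p_j\le2q_j^{10}$, induction on $j$ shows that each $t_j$ is bounded by a constant and each $d_j$ by a constant power of $R$.

{\bf Signs.} We use a standard small-bias family \cite{NN,AGHP}. Label the $RM$ pairs $(r,\ell)$, through their binary expansions, by distinct nonzero elements of the field with $2^{2R^2}$ elements. Fix $j$. If $(r,\ell)$ has label $e$, let $f_{r,\ell}$ be the polynomial over $\FF_2$ whose coefficients are the $4t_jR^2$ bits of $(e,e^2,\dots,e^{2t_j})$. For $w=(\alpha,\beta)\in\FF_{q_j}^2$ define
\[
\sigma_{j,w}(r,\ell)=(-1)^{\Tr(\beta f_{r,\ell}(\alpha))},
\]
where $\Tr$ is the trace from $\FF_{q_j}$ to $\FF_2$. Every nonempty set $F$ of at most $2t_j$ pairs satisfies
\begin{equation}\label{eq:bias}
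\Big|\EE_w\prod_{(r,\ell)\in F}\sigma_{j,w}(r,\ell)\Big|\le\frac{4t_jR^2}{q_j}\le R^{-t_j}.
\end{equation}
Indeed, $f=\sum_{(r,\ell)\in F}f_{r,\ell}$ is nonzero by the Vandermonde determinant, and the expectation equals $\Pr_\alpha[f(\alpha)=0]$.

Regard $\FF_{p_j}$ as a subset of $\{0,1\}^{a_j}$, where $2^{a_j}=2q_j^{10}$. Since $a_j=O(\log R)$, we have $c_0\log(a_j/\gamma)\le c_0\log a_j+z/2\le z$. Lemma~\ref{lem:ext} with $2^m=q_j^2$ therefore supplies a map $\Ext_j:\FF_{p_j}\times\{0,1\}^z\to\FF_{q_j}^2$. For $v\in\FF_{p_j}$ put
\[
\omega_{j,v}(r,\ell)=\sigma_{j,\Ext_j(v,s_j(r))}(r,\ell).
\]

{\bf Bases.} For $0\le b<B$ and $v\in\FF_{p_j}$, let $\bphi_{j,b,v}\in\CC^{p_j}$ have entries
\[
p_j^{-1/2}\exp\big(2\pi\mathrm i\,(bx^2+vx)/p_j\big),\qquad x\in\FF_{p_j}.
\]
For each $b$ these vectors form an orthonormal basis. By the evaluation of quadratic Gauss sums, two vectors with different $b$ have an inner product of modulus $p_j^{-1/2}$ \cite{WF}.

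{\bf The dictionary.} Define unitary matrices by
\begin{equation}\label{eq:W}
\bW_j[r,\ell]=\sum_{v\in\FF_{p_j}}\omega_{j,v}(r,\ell)\,\bphi_{j,b_j(r),v}\bphi_{j,b_j(r),v}^H,
\qquad
\bU_j[r,\ell]=\bU_{j-1}[r,\ell]\otimes\bW_j[r,\ell],
\end{equation}
with $\bU_0[r,\ell]=1$. The $(r,\ell)$th $d_n\times d_n$ block of $\bD$ is $R^{-1/2}\bU_n[r,\ell]$. Then $\bD^H[\ell]\bD[\ell]=\bI$. The primes can be found by trial division and the binary fields by \cite{Shoup}, in time polynomial in $R$, so $\bD$ is explicit.

\section{Recovery Conditions}

Our main result, Theorem~\ref{thm:main} below, states that these dictionaries allow recovery by both algorithms up to $k=R^{1-\eps}$. By Proposition~\ref{prop:limit}, BOMP must then sometimes select blocks outside the support, which we call \emph{wrong}. The next theorem, proved in Section~\ref{sec:proofrec}, shows that there are few of them. It applies to every dictionary and every block length.

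\begin{theorem}\label{thm:rec}
Suppose that
\begin{equation}\label{eq:theta}
\theta=25\,\delta_{2k}^2\,\lceil\log 2k\rceil^2<1 .
\end{equation}
Let $\bx_0$ be block $k$-sparse and $\by=\bD\bx_0$. Then BOMP selects at most $\theta k$ wrong blocks and returns $\bx_0$ after at most $k+\lfloor\theta k\rfloor$ steps. Moreover, $\bx_0$ is the unique solution of (\ref{eq:l1}).
\end{theorem}

The statement about (\ref{eq:l1}) is known under a weaker hypothesis \cite{EM}. The new part is the number of steps, which is $(1+o(1))k$ for all signals as soon as $\delta_{2k}=o(1/\log k)$. The count $\lceil2.8k\rceil$ of \cite{WS} needs only a fixed small isometry constant, but its bound does not approach $k$ as that constant tends to zero.

No efficient way of checking (\ref{eq:theta}) for an arbitrary dictionary is known. For the dictionaries of Section~\ref{sec:dict} it holds by construction.

\begin{theorem}\label{thm:main}
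For every $\eps\in(0,1)$ there is a constant $C$ with the following property. For all integers $R\ge C$, $d\ge R^C$ and $1\le M\le2^R$, there is an explicit $Rd\times Md$ dictionary $\bD$ such that, whenever
\begin{equation}\label{eq:main}
k\le R^{1-\eps},
\end{equation}
every block $k$-sparse $\bx_0$ is recovered from $\bD\bx_0$ by (\ref{eq:l1}), and by BOMP in at most $k+\lfloor k^2/R^{1-\eps}\rfloor$ steps.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:rip} with $\eps/2$. For large $R$ we have $2k\le R^{1-\eps/2}$ and
\[
\theta\le\frac{50\,k\lceil\log R\rceil^2}{R^{1-\eps/2}}<\frac{k}{R^{1-\eps}}\le1 .
\]
Now apply Theorem~\ref{thm:rec}.
\end{proof}

For $k<R^{(1-\eps)/2}$ the theorem gives recovery in $k$ steps, as (\ref{eq:eb}) does. Throughout (\ref{eq:main}) it gives at most $2k$ steps. The exponent in (\ref{eq:main}) is optimal up to $\eps$, since for $M>R$ no method can recover all block $k$-sparse vectors unless $2k\le R$. The range of $M$ is also specific to blocks. For a dictionary $\bA\otimes\bI_d$, even a random one, recovery by (\ref{eq:l1}) requires $R$ to be at least of order $k\log(M/k)$ \cite[Chapter 10]{FR}, which leaves $k$ bounded when $M=2^R$.

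\section{Proof of Theorem \ref{thm:rip}}\label{sec:proofrip}

We work in the setting of Section~\ref{sec:constr}. Fix $k\le R$ and a set $S$ of at most $k$ block indices. A \emph{sign pattern} is a function $\chi$ from the pairs $(r,\ell)$ to $\{\pm1\}$. For $X\subseteq\Omega$ and $0\le j\le n$, let $\bG_j(X,\chi)$ be the Hermitian block matrix, indexed by $S\times S$, with zero diagonal blocks and off-diagonal blocks
\[
\bG_j(X,\chi)[\ell,\ell']=\sum_{r\in X}\chi(r,\ell)\chi(r,\ell')\,\bU_j^H[r,\ell]\,\bU_j[r,\ell'] .
\]
It is additive over disjoint sets $X$. Put
\[
\lambda_j(X)=\max_\chi\rho(\bG_j(X,\chi)),\qquad \tau=R^\eta\sqrt{kR}.
\]
Each $r$ contributes at most $k$ unitary blocks to each block row and block column. Also, $\bD_S^H\bD_S-\bI=R^{-1}\bG_n(\Omega,1)$. Hence
\begin{equation}\label{eq:triv}
\lambda_j(X)\le k|X|,\qquad \rho(\bD_S^H\bD_S-\bI)\le\lambda_n(\Omega)/R .
\end{equation}
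We bound $\lambda_n(\Omega)$ by removing one layer at a time. The maximum over $\chi$ absorbs the signs left behind by the layers already removed.

\subsection{Thin sets and random signs}

Call $T\subseteq\{0,1\}^z$ \emph{thin} if $|T|\le2\gamma Z$.

\begin{lemma}\label{lem:thin}
We have $Z\le R^{2\eta}$. If $X\subseteq\Omega$ and $s_j(X)$ is thin for at least $2\eta n$ indices $j$, then $|X|<R^\eta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cond} to a set of size $\lceil R^\eta\rceil$, with $T$ the union of its $n$ images. This gives $1\le\eta+2nR^\eta Z^{-(1-\eta)}$. Hence $Z^{1-\eta}\le4nR^\eta$, and $Z\le R^{2\eta}$ for large $R$.

For the second claim, suppose that $|X|\ge R^\eta$, and let $T$ be the union of the thin images of $X$. Then $|T|\le2nZ^{1-2\eta}$, and Lemma~\ref{lem:cond} gives $2\eta\le\eta+2nZ^{-\eta}$. This is false for large $R$, since $Z\ge R^c$.
\end{proof}

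The next lemma is an instance of the usual trace method.

\begin{lemma}\label{lem:typ}
For every $1\le j\le n$, every $X\subseteq\Omega$ and every sign pattern $\chi$,
\[
\Pr_w\big[\rho(\bG_{j-1}(X,\chi\sigma_{j,w}))>\tau\big]\le R^{-2}.
\]
\end{lemma}

\begin{proof}
Write $t=t_j$ and $\bG=\bG_{j-1}(X,\chi\sigma_{j,w})$. Expand $\tr\bG^t$ as a sum over $r_1,\dots,r_t\in X$ and $\ell_1,\dots,\ell_t\in S$ with $\ell_i\ne\ell_{i+1}$, where $\ell_{t+1}=\ell_1$. Each term is
\[
\prod_{i=1}^t\sigma_{j,w}(r_i,\ell_i)\,\sigma_{j,w}(r_i,\ell_{i+1})
\]
times a number that does not depend on $w$ and has modulus at most $d_{j-1}$. By (\ref{eq:bias}), the terms in which some pair $(r,\ell)$ occurs an odd number of times contribute at most $(kR)^tR^{-t}d_{j-1}\le(kR)^{t/2}d_{j-1}$ to the expectation.

Consider a term in which every pair occurs an even number of times, with $u$ distinct values among the $r_i$ and $u'$ among the $\ell_i$. Since $\ell_i\ne\ell_{i+1}$, every value among the $r_i$ occurs at least twice, so $u\le t/2$. The distinct pairs are the edges of a connected bipartite graph with at most $t$ edges, so $u+u'\le t+1$. There are at most $t^{2t}$ patterns of coincidences among the $r_i$ and among the $\ell_i$. As $k\le R$, each pattern accounts for at most
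\[
R^uk^{u'}\le k^{t+1}(R/k)^u\le k(kR)^{t/2}
\]
terms. Altogether $\EE\tr\bG^t\le2t^{2t}R\,d_{j-1}(kR)^{t/2}$.

Since $t$ is even, $\rho(\bG)^t\le\tr\bG^t$. By Markov's inequality and (\ref{eq:param}), the probability in question is at most $2t^{2t}R\,d_{j-1}R^{-\eta t}\le2t^{2t}R^{-3}$. This is at most $R^{-2}$ because $t$ is bounded.
\end{proof}

\subsection{Removing one layer}

\begin{lemma}\label{lem:layer}
Let $1\le j\le n$ and $X\subseteq\Omega$, and put $X_b=\{r\in X:b_j(r)=b\}$. Then
\[
\lambda_j(X)\le2\max_b\lambda_{j-1}(X_b)+B\max_{b,\ T\text{ thin}}\lambda_{j-1}\big(X_b\cap s_j^{-1}(T)\big)+BZ\tau .
\]
\end{lemma}

\begin{proof}
Fix $\chi$, and omit the index $j$ from $p,q,\sigma,\omega,\bphi$ and $\Ext$. For a given $r$, all the matrices $\bW_j[r,\ell]$ are diagonal in the same basis. Thus (\ref{eq:W}) gives
\begin{equation}\label{eq:split}
\bG_j(X,\chi)=\sum_{b=0}^{B-1}\sum_{v\in\FF_p}\bA_{b,v}\otimes\bphi_{b,v}\bphi_{b,v}^H,
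\qquad\bA_{b,v}=\bG_{j-1}(X_b,\chi\omega_v).
\end{equation}

We first identify the exceptional $v$. Put $X_{b,s}=X_b\cap s_j^{-1}(s)$, and let $E$ be the set of $w\in\FF_q^2$ such that $\rho(\bG_{j-1}(X_{b,s},\chi\sigma_w))>\tau$ for some $b$ and $s$. By Lemmas~\ref{lem:thin} and~\ref{lem:typ}, $|E|/q^2\le BZR^{-2}\le R^{-1}\le\gamma$. Define
\[
T_v=\{s:\Ext(v,s)\in E\},\qquad V=\{v\in\FF_p:T_v\text{ is not thin}\}.
\]
Then $|V|<q^4$. Otherwise Lemma~\ref{lem:ext} would give $\Pr_{v\in V,\,s}[\Ext(v,s)\in E]\le2\gamma$, whereas this probability exceeds $2\gamma$ by the definition of $V$. (This is the sampling property of extractors \cite{Zuc97}.)

Let $\bPhi$ have the columns $\bphi_{b,v}$ with $0\le b<B$ and $v\in V$. Its Gram matrix has unit diagonal and off-diagonal entries of modulus at most $p^{-1/2}$. Since $B\le q$ and $p>q^{10}$,
\[
\rho(\bPhi)^2\le1+B|V|p^{-1/2}\le2 .
\]
The terms of (\ref{eq:split}) with $v\in V$ add up to $(\bI\otimes\bPhi)\bA(\bI\otimes\bPhi)^H$, where $\bA$ is, up to a permutation of coordinates, the direct sum of the corresponding $\bA_{b,v}$. Their sum therefore has norm at most $2\max_b\lambda_{j-1}(X_b)$.

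Now let $v\notin V$. On the rows in $X_{b,s}$, the pattern $\omega_v$ agrees with $\sigma_w$ for $w=\Ext(v,s)$, and $w\notin E$ when $s\notin T_v$. Splitting $X_b$ into $X_b\cap s_j^{-1}(T_v)$ and the sets $X_{b,s}$ with $s\notin T_v$, we get
\[
\rho(\bA_{b,v})\le\lambda_{j-1}\big(X_b\cap s_j^{-1}(T_v)\big)+Z\tau ,
\]
where $T_v$ is thin. For fixed $b$ the $\bphi_{b,v}$ are orthonormal, so the sum over $v\notin V$ in (\ref{eq:split}) has norm $\max_{v\notin V}\rho(\bA_{b,v})$. Summing over the $B$ values of $b$ gives the remaining two terms.
\end{proof}

\subsection{Removing all layers}\label{sec:all}

The first term in Lemma~\ref{lem:layer} fixes a digit at the cost of only a factor $2$. The second costs a factor $B$, but by Lemma~\ref{lem:thin} few rows are left once it has been used $h_0=\lceil2\eta n\rceil$ times.

To make this precise, say that $X\subseteq\Omega$ has \emph{type} $(j,h)$ if the digits $b_{j+1},\dots,b_n$ are constant on $X$ and $s_i(X)$ is thin for at least $h$ indices $i>j$. Put $\Lambda=kR^\eta+BZ\tau$. We claim that, for $0\le j\le n$ and $0\le h\le h_0$, every $X$ of type $(j,h)$ satisfies
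\begin{equation}\label{eq:ind}
\lambda_j(X)\le4^jB^{h_0-h}\Lambda .
\end{equation}
If $j=0$ then $|X|\le1$, and if $h=h_0$ then $|X|<R^\eta$ by Lemma~\ref{lem:thin}. In both cases (\ref{eq:ind}) follows from (\ref{eq:triv}). Otherwise, each $X_b$ has type $(j-1,h)$, and $X_b\cap s_j^{-1}(T)$ has type $(j-1,h+1)$ when $T$ is thin. Lemma~\ref{lem:layer} and induction on $j$ give
\[
\lambda_j(X)\le2\cdot4^{j-1}B^{h_0-h}\Lambda+B\cdot4^{j-1}B^{h_0-h-1}\Lambda+\Lambda\le4^jB^{h_0-h}\Lambda,
\]
which proves the claim.

The set $\Omega$ has type $(n,0)$. Moreover, $B^{h_0}\le B^{2\eta n+1}\le R^{3\eta}$ and $\Lambda\le2R^{4\eta}\sqrt{kR}$. Since $S$ was arbitrary, (\ref{eq:triv}) and (\ref{eq:ind}) yield
\begin{equation}\label{eq:basic}
\delta_k\le2\cdot4^nR^{7\eta}\sqrt{k/R}\le R^{8\eta}\sqrt{k/R}\qquad(k\le R).
\end{equation}

Finally, let $R,d,M$ be as in the theorem. Let $R'$ be the largest power of $2^n$ not exceeding $R/2$, and carry out the construction with $R'$ in place of $R$. If $C$ is large enough, then $d_n\le d$, $M\le2^{(R')^2}$ and $R^{1-\eps}\le R'$. Keep the first $M$ blocks. Replace each by its Kronecker product with $\bI_{\lceil d/d_n\rceil}$, and keep the first $d$ columns of that product. There are now $R'd_n\lceil d/d_n\rceil\le Rd$ rows, and we append zero rows to reach $Rd$. These operations keep the blocks orthonormal and explicit, and do not increase $\delta_k$. As $R'>R/2^{n+1}$, (\ref{eq:basic}) gives
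\[
\delta_k\le(R')^{8\eta}\sqrt{k/R'}\le R^{9\eta}\sqrt{k/R}\le\sqrt{k/R^{1-\eps}}\qquad(k\le R^{1-\eps}).
\]
This proves Theorem~\ref{thm:rip}. \qed

\section{Proof of Theorem \ref{thm:rec}}\label{sec:proofrec}

Write $\delta=\delta_{2k}$, so that $\delta<1/5$ by (\ref{eq:theta}). Let $S$ be the support of $\bx_0$, which we may assume nonempty.

\subsection{Block OMP}

A nonzero residual $\br$ is orthogonal to the blocks already selected and satisfies $\br^H\by=\|\br\|_2^2>0$. It therefore correlates with some block in $S$, and the next block selected is new. Run BOMP until the residual vanishes or $k$ wrong blocks have been selected, and let $h\le k$ be the number of wrong selections. We show that $h\le\theta k$. Since $\theta<1$, the run must then have ended with zero residual, after at most $k+h$ steps. The output is $\bx_0$, because any set of at most $2k$ blocks has independent columns.

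List the selected blocks in the order of selection, followed by the unselected blocks in $S$. They form a matrix $\bA$ with at most $2k$ blocks. We have $\by=\bA\bc$, where $\bc[i]=\mathbf 0$ exactly at the wrong positions $i$. Factor $\bA=\bQ\bU$, where $\bQ$ has orthonormal columns and $\bU$ is upper triangular, and put $\bz=\bU\bc$. Let $\bU_{\ge i}$ and $\bc_{\ge i}$ be the principal submatrix and the subvector on the block positions $\ge i$.

The singular values of $\bU$ lie in $[\sqrt{1-\delta},\sqrt{1+\delta}]$. The same holds for its principal submatrix on any interval of positions, since the inverse of that submatrix is a submatrix of $\bU^{-1}$. In particular,
\begin{equation}\label{eq:schur}
\rho(\bU_{\ge i}^H\bU_{\ge i}-\bI)\le\delta .
\end{equation}
We need the following form of the known logarithmic bound for Cholesky factors (cf.\ \cite{EdM}).

\begin{lemma}\label{lem:chol}
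Let $\widetilde\bU$ be $\bU$ with its diagonal blocks replaced by zero. Then $\rho(\widetilde\bU)\le\kappa$, where $\kappa=\lceil\log2k\rceil\,\delta/\sqrt{1-\delta}$.
\end{lemma}

\begin{proof}
Let $I$ be an interval of positions starting at $i$, and let $J$ be an interval to its right. The $(I,J)$ submatrix of $\bU_{\ge i}^H\bU_{\ge i}-\bI$ is $\bU_{I,I}^H\bU_{I,J}$. Hence $\rho(\bU_{I,J})\le\delta/\sqrt{1-\delta}$ by (\ref{eq:schur}). Bisecting the set of positions repeatedly writes $\widetilde\bU$ as a sum of at most $\lceil\log2k\rceil$ matrices. Each consists of such submatrices $\bU_{I,J}$ on disjoint rows and disjoint columns, and so has norm at most $\delta/\sqrt{1-\delta}$.
\end{proof}

Let $i$ be a selected position. The residual before step $i$ is $\br_{i-1}=\sum_{i'\ge i}\bQ[i']\bz[i']$. Its correlations with the blocks in positions $\ge i$ form the vector $\bU_{\ge i}^H\bU_{\ge i}\bc_{\ge i}$. The first block of this vector is $\bU^H[i,i]\bz[i]$. It has norm at most $\|\bz[i]\|_2$, because $\bU[i,i]=\bQ^H[i]\bA[i]$ is a contraction. By the selection rule, no other block of the vector has a larger norm. Together with (\ref{eq:schur}), this gives, for every set $J$ of positions $\ge i$,
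\begin{equation}\label{eq:greedy}
\sqrt{|J|}\,\|\bz[i]\|_2\ge\|\bc_J\|_2-\delta\|\bc_{\ge i}\|_2 .
\end{equation}

The numbers $e_i=\|\bc_{\ge i}\|_2^2$ are nonincreasing. They are positive, since a block is selected only while the residual is nonzero. For $a\in\mathbb Z$, let $P_a$ be the interval of positions with $2^{-a-1}<e_i\le2^{-a}$. Suppose that it contains $k_a$ correct and $h_a$ wrong positions.

For a wrong $i\in P_a$, let $J$ consist of the correct positions $\ge i$ in $P_a\cup P_{a+1}$. The positions with $e_{i'}\le2^{-a-2}$ together carry energy at most $2^{-a-2}<e_i/2$, so $\|\bc_J\|_2^2\ge e_i/2$. As $1/\sqrt2-1/5>1/2$, (\ref{eq:greedy}) implies
\begin{equation}\label{eq:low}
(k_a+k_{a+1})\|\bz[i]\|_2^2\ge e_i/4>2^{-a-3}.
\end{equation}
On the other hand, $\bc[i]=\mathbf 0$, so $\bz[i]$ is the $i$th block of $\widetilde\bU\bc'$, where $\bc'$ is $\bc$ with all blocks before $P_a$ replaced by zero. Since $\|\bc'\|_2^2\le2^{-a}$, Lemma~\ref{lem:chol} gives
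\begin{equation}\label{eq:up}
\sum_{i\in P_a\text{ wrong}}\|\bz[i]\|_2^2\le\kappa^22^{-a}.
\end{equation}
From (\ref{eq:low}) and (\ref{eq:up}) we obtain $h_a\le8\kappa^2(k_a+k_{a+1})$. Summing over $a$,
\[
h\le16\kappa^2k\le20\,\delta^2\lceil\log2k\rceil^2k\le\theta k ,
\]
as required.

\subsection{$\ell_2/\ell_1$ Optimization}

For completeness we include the standard null-space argument \cite[Chapter 6]{FR}. Let $\bg\ne\mathbf 0$ satisfy $\bD\bg=\mathbf 0$. Write $\bg=\bg_0+\bg_1+\cdots$, where $\bg_0$ contains the $k$ blocks of largest norm, $\bg_1$ the next $k$, and so on. Then $\|\bg_i\|_2\le\|\bg_{i-1}\|_{2,1}/\sqrt k$ for $i\ge1$, and
\[
(1-\delta)\|\bg_0\|_2^2\le\|\bD\bg_0\|_2^2=-\sum_{i\ge1}(\bD\bg_0)^H\bD\bg_i\le\delta\|\bg_0\|_2\sum_{i\ge1}\|\bg_i\|_2\le\frac{\delta}{\sqrt k}\|\bg_0\|_2\|\bg\|_{2,1}.
\]
Hence $\|\bg_0\|_{2,1}\le\sqrt k\|\bg_0\|_2\le\|\bg\|_{2,1}/4$. Since $|S|\le k$,
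\[
\|\bx_0+\bg\|_{2,1}\ge\|\bx_0\|_{2,1}+\|\bg\|_{2,1}-2\|\bg_0\|_{2,1}>\|\bx_0\|_{2,1}.
\]
Thus $\bx_0$ is the unique solution of (\ref{eq:l1}). \qed

\end{document}
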